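\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Top}{top}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title[Relative Numbers of Linear Extensions]{Relative Numbers of Linear Extensions in Posets of Width Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For integers $1 \leq c < d$, let $\nu(c,d)$ be the least size of a poset in which deleting some element divides the number of linear extensions by exactly $d/c$. We prove that
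\[
\nu(c,d) = \max\left\{\frac dc, \frac{d}{d-c}\right\} + O(\log d).
\]
This removes the factor $\log\log d$ from the error term of Chan--Pak and covers all ratios. Our posets have width two, and among such posets their size has the optimal order for every reduced fraction. The construction is an efficient algorithm. It adds to the Euclidean algorithm two moves of determinant $14$, which cross a large partial quotient in logarithmically many steps. A finite version of Schmidt's game selects these moves so that a long run of bounded partial quotients follows.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study how large a poset must be if the ratio of two of its linear extension counts is prescribed. We begin with the definitions needed to state the result.

All posets are finite. Denote by $e(P)$ the number of linear extensions of a poset $P$, and by $P-x$ the subposet obtained by deleting $x \in P$. The \emph{relative number of linear extensions} is
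\[
\rho(P,x) = \frac{e(P)}{e(P-x)}.
\]
When $x$ is minimal, $1/\rho(P,x)$ is the probability that a uniformly random linear extension begins with $x$. The \emph{width} of $P$ is the largest size of an antichain.

Let $1 \leq c < d$ be integers. Following Chan--Pak \cite{CP24}, let $\nu(c,d)$ be the least size of a poset $P$ with an element $x$ such that $\rho(P,x) = d/c$. Let $\nu_2(c,d)$ be the least such size when $P$ is required to have width two and $x$ to be minimal. We also write
\[
m(c,d) = \max\left\{\frac dc, \frac{d}{d-c}\right\}.
\]
Our main theorem determines both functions up to a logarithmic additive error.

\begin{theorem}
\label{thm:Main}
There exists an absolute constant $C > 0$ such that for all integers $1 \leq c < d$, we have
\[
m(c,d) \leq \nu(c,d) \leq \nu_2(c,d) \leq m(c,d) + C\log\bigl(3\min\{c,d-c\}\bigr).
\]
A poset satisfying the upper bound can be computed deterministically in time polynomial in $m(c,d) + \log d$.
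\end{theorem}

A poset of width two with $n$ elements has at most $2^n$ linear extensions. Together with the theorem, this gives the order of magnitude of $\nu_2$ at every reduced fraction.

\begin{corollary}
\label{cor:Main}
The following hold with absolute implied constants.
\begin{enumerate}
\item For all $d \geq 2c$, we have $\nu(c,d) = \frac dc + O(\log d)$.
\item For all coprime $c < d$, we have $\nu_2(c,d) \asymp m(c,d) + \log d$.
\end{enumerate}
\end{corollary}

\begin{remark}
The closest earlier results are the following.
\begin{enumerate}
\item Chan--Pak \cite{CP24} proved that $\nu(c,d) \leq \frac dc + O(\log d \log\log d)$ for $d \geq 3c$, using posets which encode generalized continued fractions.
\item Ghodsi \cite{Gho26} recently enlarged the admissible range of $d/c$, covering in particular all $d \geq 2c$, but did not reach the error term $O(\log d)$.
\item Kravitz--Sah \cite{KS21} treated the problem in which $e(P)$ itself is prescribed. They encoded the Euclidean algorithm in posets of width two, and realized every integer $d \geq 3$ with $O(\log d\log\log d)$ elements.
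\item For effective resistances in simple planar graphs, Chan--Kontorovich--Pak \cite{CKP25} proved an analogous bound with a logarithmic term. Their argument builds on the work of Bourgain--Kontorovich \cite{BK14} and Bourgain \cite{Bou12}.
\end{enumerate}
\end{remark}

\begin{remark}
For posets of unrestricted width and coprime $c,d$, the inequality $d \leq \nu(c,d)!$ gives only $\nu(c,d) \geq (1+o(1))\log d/\log\log d$. We do not decide whether unbounded width permits a smaller error term than $O(\log d)$. We also make no attempt to optimize $C$. The proof gives $C = 2\cdot 10^5 + 17$.
\end{remark}

Let us explain where the factor $\log\log d$ came from. In the construction of Kravitz--Sah, the size of the poset is essentially the sum of the partial quotients of a fraction. For a typical fraction with denominator $d$, this sum has order $\log d\log\log d$. For an individual fraction it can be as large as $d$.

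If only $e(P) = d$ is prescribed, the numerator is free, and Zaremba's conjecture would supply one with bounded partial quotients. Proofs of that conjecture have been announced by Shkredov \cite{Shk26} for primes and by Zhang \cite{Zha26} in general. In the relative problem, however, the whole fraction is prescribed. The earlier constructions regain some freedom by splitting it into two fractions whose numerators add up to a given number, and a typical splitting again costs $\log d\log\log d$. This left the following question open (see \cite[Section 7]{Gho26}).

\begin{question}
Does the bound of Chan--Pak hold with the error term $O(\log d)$?
\end{question}

Corollary~\ref{cor:Main} answers it affirmatively. The proof uses no result on Zaremba's conjecture.

\subsection{Outline of the proof of Theorem~\ref{thm:Main}}
Linear extensions of a poset of width two are lattice paths in a planar region. We record the numbers $a$ and $b$ of paths which begin in each of the two directions. Attaching a block at the start of the region multiplies the vector $(a,b)$ by a transfer matrix. Only the ratio $a/b$ matters, so we may rescale the vector freely.

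The two smallest blocks give the steps of the subtractive Euclidean algorithm, as in \cite{KS21}. After an initial stage which accounts for $m(c,d)$, each such step decreases $a+b$ by a definite factor, as long as we never apply one to a vector close to the diagonal. A vector close to the diagonal announces a large partial quotient.

To deal with these vectors, we find two further transfer matrices which act on the coordinate $w = (a+b)/(a-b)$ by
\[
w \longmapsto 14w + 5, \qquad w \longmapsto 14w - 5.
\]
Applying their inverses $n = \log_{14}|w| + O(1)$ times takes the vector away from the diagonal. After clearing denominators, $a+b$ has changed by only a bounded factor. These steps therefore make no progress by themselves, but they leave us with $n$ free signs.

As the signs vary, the resulting value of $w$ ranges over the $n$th stage of a translated Cantor set. We choose the signs so that this value is badly approximable by fractions with denominator up to about $14^{n/2}$. The Euclidean algorithm then decreases $a+b$ by a factor of about $14^{n/2}$ before it can approach the diagonal again. This pays for the $n$ steps.

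The choice of signs is a finite version of Schmidt's argument \cite{Sch66} for badly approximable numbers, which was developed on fractals in \cite{KW05,Fis09}. We prove the form that we need.

\subsection{Organization of the paper}
Section~\ref{sec:Preliminaries} relates posets to planar regions and proves the lower bound. Section~\ref{sec:Coding} introduces the transfer matrices and states the main technical result, Theorem~\ref{thm:Cost}. Section~\ref{sec:Cantor} contains the choice of signs, and Section~\ref{sec:Descent} proves Theorem~\ref{thm:Cost}. We return to posets in Section~\ref{sec:Converting}.

\section{Preliminaries}
\label{sec:Preliminaries}

We write $\mathbb N = \{1,2,\dotsc\}$ and use natural logarithms. Vectors are columns, although we print them as rows. Put $\ee_1 = (1,0)$, $\ee_2 = (0,1)$, $\one = (1,1)$, and $S = \{0,1\}^2$. For $p,q \in \mathbb Z_{\geq 0}^2$, denote by $p \wedge q$ and $p \vee q$ their coordinatewise minimum and maximum. The \emph{level} of $p$ is $|p| = p_1+p_2$. A \emph{path} in a subset of $\mathbb Z_{\geq 0}^2$ is a sequence of its points in which each step is $\ee_1$ or $\ee_2$.

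\subsection{Regions and posets}

\begin{definition}[Region]
A \emph{region} is a finite set $R \subset \mathbb Z_{\geq 0}^2$ such that
\begin{enumerate}
\item $S \subset R$;
\item $R$ is closed under $\wedge$ and $\vee$, and hence has a largest element $\Top(R)$;
\item for each $i \in \{1,2\}$, there is a path in $R$ from $\ee_i$ to $\Top(R)$.
\end{enumerate}
Its \emph{length} is $\len(R) = |\Top(R)|$. We define $v(R) \in \mathbb N^2$ to be the vector whose $i$th coordinate is the number of paths in $R$ from $\ee_i$ to $\Top(R)$.
\end{definition}

For example, $S$ is a region with $\len(S) = 2$ and $v(S) = \one$. The next lemma is a standard case of Birkhoff's representation of distributive lattices.

\begin{lemma}
\label{lem:RegionToPoset}
Let $R$ be a region with $v(R) = (a,b)$. There exist a poset $P$ of width two with $\len(R)$ elements and a minimal element $x \in P$ such that $e(P) = a+b$ and $e(P-x) = a$.
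\end{lemma}

\begin{proof}
Write $\Top(R) = (k,l)$ and take the ground set $\{x_1,\dotsc,x_k,y_1,\dotsc,y_l\}$. For $p \in R$, let
\[
I(p) = \{x_1,\dotsc,x_{p_1}\} \cup \{y_1,\dotsc,y_{p_2}\}.
\]
Declare $z \preceq z'$ if every set $I(p)$ containing $z'$ also contains $z$. This relation is reflexive and transitive. Along a path from $0$ to $\Top(R)$, the sets $I(p)$ acquire one element at a time, so the relation is also antisymmetric. Call the resulting poset $P$.

Each $I(p)$ is an order ideal of $P$. Conversely, the family of these sets contains the empty set and is closed under unions and intersections. The principal ideal of $z'$ is the intersection of all members containing $z'$, and every ideal is a union of principal ideals. Thus the sets $I(p)$ are all the ideals of $P$. It follows that linear extensions of $P$ correspond bijectively to paths in $R$ from $0$ to $\Top(R)$.

The elements $x_i$ form a chain, as do the elements $y_j$. Both $x_1$ and $y_1$ are minimal because $\ee_1,\ee_2 \in R$. Hence $P$ has width two. There are $a+b$ linear extensions, and $a$ of them begin with $x = x_1$. The latter correspond to the linear extensions of $P-x$.
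\end{proof}

\subsection{The lower bound}
The following holds for any width and for any element, minimal or not.

\begin{lemma}
\label{lem:LowerBound}
Let $P$ be a poset with $n$ elements and $x \in P$. If $\rho(P,x) > 1$, then
\[
\frac{n}{n-1} \leq \rho(P,x) \leq n.
\]
\end{lemma}

\begin{proof}
Partition $P-x$ into the sets $P_-$, $P_+$, and $Z$ of elements below $x$, above $x$, and incomparable to $x$, respectively. In a linear extension $\sigma$ of $P-x$, all of $P_-$ precedes all of $P_+$. Let $g(\sigma)$ be the number of elements which come after all of $P_-$ and before all of $P_+$ and belong to $Z$. There are $g(\sigma)+1$ ways to insert $x$ into $\sigma$. Therefore $\rho(P,x)-1$ is the average of $g$. Since $g \leq n-1$, the upper bound follows.

The hypothesis implies that $Z \neq \varnothing$. Suppose $g(\sigma) = 0$, and write $\sigma = \sigma_1\sigma_2$ by cutting at the unique place where $x$ can be inserted. If $\sigma_2$ contains an element of $Z$, let $z$ be the first one. The elements preceding $z$ in $\sigma_2$ lie in $P_+$, so none is below $z$. We move $z$ to the start of $\sigma_2$. If $\sigma_2$ contains no element of $Z$, we move the last element of $Z$ in $\sigma_1$ to the end of $\sigma_1$, which is possible for the symmetric reason.

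In both cases we obtain a linear extension with $g = 1$. That extension determines the moved element, which has at most $n-2$ possible former positions. Hence
\[
\#\{\sigma: g(\sigma) = 0\} \leq (n-2)\,\#\{\sigma: g(\sigma) = 1\}.
\]
Thus $g \geq 1$ on a proportion at least $1/(n-1)$ of the linear extensions of $P-x$, proving the lower bound.
\end{proof}

\section{Coding regions by words}
\label{sec:Coding}

We now build regions from four fixed pieces. This reduces the upper bound to a statement about words in four matrices.

\subsection{Blocks and transfer matrices}

\begin{definition}[Block]
A \emph{block} is a region $B$ such that $t_B + S \subset B$, where $t_B = \Top(B)-\one$. Its \emph{transfer matrix} $M_B$ is the $2\times 2$ matrix whose $(i,j)$ entry counts the paths in $B$ from $\ee_i$ to $t_B+\ee_j$. For any region $R$, we define
\[
B * R = B \cup (t_B + R).
\]
\end{definition}

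\begin{lemma}
\label{lem:Gluing}
For every block $B$ and region $R$, the set $B*R$ is a region with
\[
\len(B*R) = |t_B| + \len(R), \qquad v(B*R) = M_B\, v(R).
\]
\end{lemma}

\begin{proof}
Write $t = t_B$. The square $t+S$ is contained in both $B$ and $t+R$. Let $p \in B$ and $q \in t+R$. Then $p \leq t+\one$ and $q \geq t$, so both $q \wedge (t+\one)$ and $p \vee t$ lie in $t+S$. Consequently,
\[
p \wedge q = p \wedge \bigl(q \wedge (t+\one)\bigr) \in B, \qquad p \vee q = (p \vee t) \vee q \in t+R.
\]
Thus $B*R$ is closed under $\wedge$ and $\vee$. It contains $S$, and its largest element is $t+\Top(R)$.

The points of $B*R$ of level at most $|t|+1$ lie in $B$, and those of level at least $|t|+1$ lie in $t+R$. The only points of level $|t|+1$ are $t+\ee_1$ and $t+\ee_2$. Splitting paths at this level shows that the numbers of paths from $\ee_1$ and $\ee_2$ to the top are the coordinates of $M_B\,v(R)$. They are positive, since a path in $B$ from $\ee_i$ to $\Top(B)$ also passes through this level.
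\end{proof}

We use the following four blocks:
\begin{align*}
B_1 &= \{0,1,2\}\times\{0,1\}; & B_2 &= \{0,1\}\times\{0,1,2\}; \\
B_3 &= \{0,1,2,3\}^2 \setminus \{(0,3)\}; & B_4 &= \{0,1,2,3\}^2 \setminus \{(3,0)\}.
\end{align*}
Here $|t_{B_1}| = |t_{B_2}| = 1$ and $t_{B_3} = t_{B_4} = (2,2)$. Their transfer matrices, in order, are
\[
U = \begin{pmatrix} 1&1\\0&1\end{pmatrix}, \quad
L = \begin{pmatrix} 1&0\\1&1\end{pmatrix}, \quad
M_{B_3} = \begin{pmatrix} 6&4\\4&5\end{pmatrix}, \quad
M_{B_4} = \begin{pmatrix} 5&4\\4&6\end{pmatrix}.
\]
Indeed, the full square $\{0,1,2,3\}^2$ has diagonal entries $\binom42 = 6$ and off-diagonal entries $\binom41 = 4$. Removing $(0,3)$ destroys exactly one of the paths counted, namely one from $(0,1)$ to $(2,3)$. The block $B_4$ is the mirror image of $B_3$. Define
\[
A_{+1} = M_{B_3}L = \begin{pmatrix} 10&4\\9&5\end{pmatrix}, \qquad
A_{-1} = M_{B_4}U = \begin{pmatrix} 5&9\\4&10\end{pmatrix}.
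\]

For $v = (a,b) \in \mathbb N^2$, put
\[
h(v) = a+b, \qquad \delta(v) = a-b.
\]
We call $h(v)$ the \emph{height} of $v$. Direct multiplication gives the identities on which the proof rests:
\begin{equation}
\label{eqn:Affine}
h(A_\varepsilon v) = 14h(v) + 5\varepsilon\,\delta(v), \qquad \delta(A_\varepsilon v) = \delta(v) \qquad \text{for $\varepsilon \in \{\pm1\}$}.
\end{equation}

\subsection{The cost of a vector}
A \emph{word} is a possibly empty product of the letters $U, L, A_{+1}, A_{-1}$. Its \emph{cost} is obtained by charging $1$ for each letter $U,L$ and $5$ for each letter $A_{\pm1}$. Starting from $S$ and applying Lemma~\ref{lem:Gluing} repeatedly, we obtain for every word $W$ a region $R_W$ such that
\begin{equation}
\label{eqn:WordToRegion}
v(R_W) = W\one, \qquad \len(R_W) = 2+\cost(W).
\end{equation}

\begin{definition}[Cost of a vector]
For $v \in \mathbb N^2$, let $\kappa(v)$ be the least cost of a word $W$ such that $W\one$ is a scalar multiple of $v$.
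\end{definition}

The subtractive Euclidean algorithm shows that such a word exists. Concatenating words gives
\begin{equation}
\label{eqn:Subadditive}
\kappa(v) \leq \cost(W) + \kappa(v') \qquad \text{whenever $Wv'$ is a scalar multiple of $v$}.
\end{equation}
We fix the constants $K = 10^5$ and $C = 2K+17$ for the rest of the paper. Our main technical result is the following.

\begin{theorem}
\label{thm:Cost}
For all $(a,b) \in \mathbb N^2$, we have
\[
\kappa(a,b) \leq \max\left\{\frac ab,\frac ba\right\} - 1 + C\log\bigl(3\min\{a,b\}\bigr).
\]
\end{theorem}

\section{Badly approximable points in a translated Cantor set}
\label{sec:Cantor}

The lemma in this section selects the signs of the letters $A_{\pm1}$. Its constant must be independent of the translation $\xi$, because we have no control over that parameter.

\begin{lemma}
\label{lem:Signs}
For all $\xi \in \mathbb R$ and $n \in \mathbb N$, there exist $\varepsilon_1,\dotsc,\varepsilon_n \in \{\pm1\}$ such that the number
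\[
\eta = \xi - 5\sum_{i=1}^n \varepsilon_i 14^{-i}
\]
satisfies
\[
\left|\eta - \frac pq\right| \geq \frac{1}{112q^2} \qquad \text{for all $p \in \mathbb Z$ and $q \in \mathbb N$ with $2q^2 \leq 14^{n-1}$}.
\]
\end{lemma}

\begin{proof}
We choose the signs in order. Write $\eta_k = \xi - 5\sum_{i=1}^k \varepsilon_i14^{-i}$ for $0 \leq k \leq n$. Whatever the later signs are, we have
\begin{equation}
\label{eqn:Tail}
|\eta-\eta_k| \leq \frac5{13}\,14^{-k}.
\end{equation}

Let $0 \leq k \leq n-1$, and suppose that $\varepsilon_1,\dotsc,\varepsilon_k$ have been chosen. Let $F_k$ be the set of fractions $p/q$ with $2q^2 \leq 14^k$. Distinct elements of $F_k$ are at least $2\cdot14^{-k}$ apart. Thus the open interval
\[
I_k = \bigl(\eta_k-14^{-k},\, \eta_k+14^{-k}\bigr)
\]
contains at most one of them. If there is such an element $r$, choose $\varepsilon_{k+1}$ so that
\[
|\eta_{k+1}-r| = |\eta_k-r| + 5\cdot14^{-k-1}.
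\]
Otherwise choose $\varepsilon_{k+1} = 1$.

For the element $r \in F_k \cap I_k$, if it exists, \eqref{eqn:Tail} with $k+1$ in place of $k$ gives
\[
|\eta-r| \geq \left(5-\frac5{13}\right)14^{-k-1} = \frac{30}{91}\,14^{-k}.
\]
For $r \in F_k \setminus I_k$, \eqref{eqn:Tail} gives $|\eta-r| \geq \frac8{13}14^{-k}$. Hence $|\eta-r| \geq \frac14 14^{-k}$ for every $r \in F_k$.

Now let $2q^2 \leq 14^{n-1}$, and take the least $k$ with $2q^2 \leq 14^k$. Then $1 \leq k \leq n-1$ and $14^k < 28q^2$. Since $p/q \in F_k$, the lemma follows.
\end{proof}

\section{The descent and proof of Theorem~\ref{thm:Cost}}
\label{sec:Descent}

We decrease the height by alternating two procedures. The following definition tells us which one to use.

\begin{definition}[Balanced and critical vectors]
A vector $v = (a,b) \in \mathbb N^2$ is \emph{balanced} if $\max\{a,b\} \leq K\min\{a,b\}$. It is \emph{critical} if $K|\delta(v)| < h(v)$.
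\end{definition}

Vectors are not required to be primitive, and vectors on the diagonal are critical. Since $\min\{a,b\} = \frac12(h(v)-|\delta(v)|)$, a critical vector satisfies
\begin{equation}
\label{eqn:CriticalMin}
\min\{a,b\} \geq \frac{h(v)}3.
\end{equation}

\subsection{Euclidean steps}

\begin{lemma}
\label{lem:Euclid}
For every balanced vector $v$, there exist a word $G$ in $U,L$ and a critical vector $v^*$ such that $v = Gv^*$ and
\[
\cost(G) \leq (K+1)\log\frac{h(v)}{h(v^*)}.
\]
\end{lemma}

\begin{proof}
If $v$ is critical, take the empty word. Otherwise write $v = (a,b)$. We treat the case $a > b$, the other being symmetric with $L$ in place of $U$. We have $v = Uv_1$ with $v_1 = (a-b,b)$. This vector is balanced, because
\[
\frac{a-b}{b} \leq K, \qquad \frac{b}{a-b} \leq \frac{h(v)}{\delta(v)} \leq K.
\]
Moreover, $h(v) \leq (K+1)b$ and $h(v_1) = h(v)-b$. Therefore
\[
\log\frac{h(v)}{h(v_1)} \geq \log\frac{K+1}{K} \geq \frac1{K+1}.
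\]
The lemma follows by induction on the height.
\end{proof}

\subsection{Leaving the diagonal}
The next proposition is the key step. It moves a critical vector away from the diagonal and guarantees that any return to a critical vector by Euclidean steps happens at a much smaller height.

\begin{proposition}
\label{pro:Escape}
Let $v$ be critical with $\delta(v) \neq 0$. There exist an integer $n \geq 4$, a word $W$ consisting of $n$ letters $A_{\pm1}$, and a balanced vector $v' \in \mathbb N^2$ such that
\begin{enumerate}
\item $Wv' = 14^n v$ and $h(v') \leq \frac65h(v)$;
\item if $v' = Gv''$ for a word $G$ in $U,L$ and a critical vector $v''$, then
\[
h(v'') \leq 2^{-n/2}h(v).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $h = h(v)$, $\delta = \delta(v)$, and $w = h/\delta$, so that $|w| > K$. Let $n$ be the integer for which
\[
2 \leq 14^{-n}|w| < 28.
\]
Since $28\cdot14^3 < K$, we have $n \geq 4$. Apply Lemma~\ref{lem:Signs} with $\xi = 14^{-n}w$ to obtain signs $\varepsilon_1,\dotsc,\varepsilon_n$ and the number $\eta$. By \eqref{eqn:Tail} with $k=0$,
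\begin{equation}
\label{eqn:EtaRange}
\frac{21}{13} \leq |\eta| < 29.
\end{equation}

We first construct $v'$ and prove (1). Define
\[
J = 5\sum_{i=1}^n \varepsilon_i14^{n-i}, \qquad h' = h-J\delta, \qquad \delta' = 14^n\delta.
\]
Then $h'/\delta' = \eta$. Also,
\[
|J\delta| \leq \frac5{13}\,14^n|\delta| \leq \frac5{26}\,h,
\]
and hence $0 < h' \leq \frac65h$. The integer $J$ is odd and $h \equiv \delta \pmod 2$, so both $h'$ and $\delta'$ are even. Thus
\[
v' = \left(\frac{h'+\delta'}2, \frac{h'-\delta'}2\right)
\]
has integer coordinates, with $h(v') = h'$ and $\delta(v') = \delta'$. By \eqref{eqn:EtaRange}, these coordinates are positive, and the ratio of the larger to the smaller is
\[
\frac{|\eta|+1}{|\eta|-1} \leq \frac{17}4.
\]
In particular, $v'$ is balanced. Take $W = A_{\varepsilon_n}\dotsb A_{\varepsilon_2}A_{\varepsilon_1}$. Iterating \eqref{eqn:Affine} gives
\[
h(Wv') = 14^nh' + J\delta' = 14^nh, \qquad \delta(Wv') = \delta' = 14^n\delta.
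\]
This proves (1).

Now let $G$ and $v''$ be as in (2), and write $h'' = h(v'')$. Put $u = G\one$, $H = h(u)$, and $\Delta = \delta(u)$, so that $|\Delta| < H$. By \eqref{eqn:CriticalMin}, both coordinates of $v''$ are at least $h''/3$. As $G$ has nonnegative entries, it follows that
\begin{equation}
\label{eqn:HeightProduct}
h' \geq \frac{h''H}3.
\end{equation}
Since $\det G = 1$, we also have
\begin{equation}
\label{eqn:Determinant}
|h'\Delta-\delta'H| = 2|\det(v',u)| = 2|\det(v'',\one)| = 2|\delta(v'')|.
\end{equation}

We claim that $2H^2 > 14^{n-1}$. Suppose otherwise. If $\Delta \neq 0$, then Lemma~\ref{lem:Signs} applies to the fraction $H/\Delta$, written with denominator $|\Delta|$, and gives
\[
|h'\Delta-\delta'H| = |\delta'|\,|\Delta|\left|\eta-\frac H\Delta\right| \geq \frac{|\delta'|}{112|\Delta|} \geq \frac{|\delta'|}{112H}.
\]
If $\Delta = 0$, the left side equals $|\delta'|H$, so the final lower bound holds as well. By \eqref{eqn:EtaRange} and \eqref{eqn:HeightProduct},
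\[
|\delta'| = \frac{h'}{|\eta|} \geq \frac{h''H}{87}.
\]
Combining these estimates with \eqref{eqn:Determinant}, we obtain
\[
|\delta(v'')| \geq \frac{h''}{2\cdot112\cdot87} = \frac{h''}{19488} > \frac{h''}K.
\]
This contradicts the assumption that $v''$ is critical, and proves the claim.

Thus $H > 14^{n/2}/\sqrt{28}$. Using \eqref{eqn:HeightProduct} and $h' \leq \frac65h$, we conclude that
\[
h'' \leq \frac{18\sqrt{28}}5\,14^{-n/2}h \leq 20\cdot7^{-n/2}\cdot2^{-n/2}h \leq 2^{-n/2}h,
\]
where the last inequality uses $n \geq 4$.
\end{proof}

\subsection{Iterating the two procedures}

\begin{proposition}
\label{pro:Balanced}
For every balanced vector $v$, we have $\kappa(v) \leq C\log h(v)$.
\end{proposition}

\begin{proof}
We first prove the bound for critical $v$, by induction on $h(v)$. If $\delta(v) = 0$, then $\kappa(v) = 0$. Otherwise take $n$, $W$, and $v'$ from Proposition~\ref{pro:Escape}. Lemma~\ref{lem:Euclid} applied to $v'$ gives $v' = Gv''$ with $v''$ critical. Put
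\[
\ell = \log\frac{h(v)}{h(v'')}.
\]
By Proposition~\ref{pro:Escape}(2), we have $\ell \geq \frac n2\log2 \geq \log4$. In particular, the induction hypothesis applies to $v''$. Furthermore,
\[
\cost(W) = 5n \leq \frac{10\ell}{\log2} \leq 15\ell
\]
and
\[
\cost(G) \leq (K+1)\left(\ell+\log\frac65\right) \leq 2(K+1)\ell.
\]
Since $WGv'' = 14^nv$, \eqref{eqn:Subadditive} yields
\[
\kappa(v) \leq (2K+17)\ell + \kappa(v'') \leq C\ell + C\log h(v'') = C\log h(v).
\]

For an arbitrary balanced $v$, take $v^*$ from Lemma~\ref{lem:Euclid}. Then
\[
\kappa(v) \leq (K+1)\log\frac{h(v)}{h(v^*)} + C\log h(v^*) \leq C\log h(v). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cost}]
If $a = b$, then $\kappa(a,b) = 0$. Suppose $a > b$, and put $k = \lceil a/b\rceil-2$. Then $0 \leq k \leq a/b-1$ and $b < a-kb \leq 2b$. The vector $v = (a-kb,b)$ is therefore balanced, has height at most $3b$, and satisfies $U^kv = (a,b)$. By \eqref{eqn:Subadditive} and Proposition~\ref{pro:Balanced},
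\[
\kappa(a,b) \leq \frac ab-1+C\log(3b).
\]
The case $b > a$ is the same with $L$ in place of $U$.
\end{proof}

\section{Converting words to posets}
\label{sec:Converting}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose that $P$ has $n$ elements and $\rho(P,x) = d/c$. Lemma~\ref{lem:LowerBound} gives $n \geq d/c$ and $n \geq d/(d-c)$. Hence $m(c,d) \leq \nu(c,d)$. The inequality $\nu(c,d) \leq \nu_2(c,d)$ holds by definition.

For the upper bound, apply Theorem~\ref{thm:Cost} to $(a,b) = (c,d-c)$, noting that
\[
\max\left\{\frac ab,\frac ba\right\}+1 = m(c,d).
\]
We obtain a word $W$ and a scalar $\lambda > 0$ such that
\[
W\one = \lambda(c,d-c), \qquad 2+\cost(W) \leq m(c,d)+C\log\bigl(3\min\{c,d-c\}\bigr).
\]
By \eqref{eqn:WordToRegion} and Lemma~\ref{lem:RegionToPoset}, there is a poset $P$ of width two with $2+\cost(W)$ elements and a minimal element $x$ such that $e(P) = \lambda d$ and $e(P-x) = \lambda c$. Thus $\rho(P,x) = d/c$.

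It remains to check the running time. The descent produces $O(m(c,d)+\log d)$ letters, and all the numbers in it are rationals with $O(\log d)$ digits. The only search occurs in Lemma~\ref{lem:Signs}, where we must find the possible element of $F_k \cap I_k$. For this it suffices to compute a fraction of least denominator in $I_k$, which the continued fraction algorithm does in polynomial time. Finally, $R_W$ has $O(\len(R_W))$ points, and the order relation of $P$ is read off from its definition in Lemma~\ref{lem:RegionToPoset}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
If $d \geq 2c$, then $m(c,d) = d/c$, which gives (1). The upper bound in (2) is contained in Theorem~\ref{thm:Main}.

For the lower bound in (2), let $P$ have width two and $n$ elements, with $\rho(P,x) = d/c$. Since $c$ and $d$ are coprime, $d$ divides $e(P)$. By Dilworth's theorem, $P$ is a union of two chains. A linear extension is determined by the set of positions occupied by the first chain, so $d \leq e(P) \leq 2^n$. Together with Theorem~\ref{thm:Main}, this gives $n \geq \max\{m(c,d),\log_2d\}$.
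\end{proof}

\end{document}
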